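\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\n}{\mathfrak n}
\newcommand{\ph}{\varphi}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\dl}{\operatorname{dl}}
\newcommand{\Hilb}{\operatorname{Hilb}}

\begin{document}
\title[Twisted conjugacy and nilpotent quotients]{Twisted conjugacy classes in residually torsion-free nilpotent groups and in Golod--Shafarevich groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fel'shtyn and Troitsky conjectured that a finitely generated residually finite group either has the $R_\infty$ property or is virtually solvable. We prove this for all groups that are virtually residually torsion-free nilpotent. We also prove the $R_\infty$ property for every finitely generated group that virtually maps onto a Golod--Shafarevich group. This covers Golod--Shafarevich torsion groups and all finitely presented residually finite groups with positive first $\ell^2$-Betti number. The proofs require no knowledge of the automorphism group. As a topological application, we show that the Nielsen number of every homeomorphism of a nilmanifold is divisible by all small primes once the derived length of the fundamental group is large compared with the first Betti number.
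\end{abstract}
\maketitle

\section{Introduction}

How complicated can a group be if one of its automorphisms has only finitely many twisted conjugacy classes? An endomorphism $\ph$ of a group $G$ defines an action of $G$ on itself by $g\cdot x=gx\ph(g)^{-1}$. The orbits are the $\ph$-twisted conjugacy classes, and their number is the Reidemeister number $R(\ph)$. When $\ph$ is induced by a selfmap of a compact polyhedron, $R(\ph)$ counts the fixed point classes of the map. The group $G$ has the \emph{$R_\infty$ property} if $R(\ph)=\infty$ for all $\ph\in{\rm Aut}(G)$.

In 1994, A. Fel'shtyn and R. Hill \cite{FH} proposed that exponential growth should force Reidemeister numbers of automorphisms to be infinite. This is so for non-elementary hyperbolic groups \cite{LL}, but D. Gon\c calves and P. Wong \cite{GW03} found polycyclic counterexamples. In 2015, Fel'shtyn and E. Troitsky \cite{FT} formulated the following replacement.

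\medskip
\noindent{\bf Conjecture R.} {\it A finitely generated residually finite group either has the $R_\infty$ property or is virtually solvable.}
\medskip

E. Jabara \cite{J} had obtained the corresponding conclusion for automorphisms of prime order, and Troitsky \cite{T} proved the conjecture for groups of finite upper rank. A general geometric criterion, in terms of quasimorphisms, is given in \cite{FIMSW}. See \cite{DLS} for a recent account of the subject.

Many residually nilpotent groups have been treated one family at a time. Gon\c calves and Wong \cite{GW09} showed that every automorphism of the free group of rank two has the eigenvalue $1$ on a factor of the lower central series, and deduced the $R_\infty$ property. Arguments of this type were then given for free groups of higher rank \cite{Ro,DG}, for pure braid groups \cite{DGO}, and for right-angled Artin groups \cite{DS,Wit}. Each of them depends on the particular Lie ring, and often on a description of the automorphism group.

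Our main purpose is to prove Conjecture R for every group with a residually torsion-free nilpotent subgroup of finite index (Theorem \ref{main}). In this generality one cannot simply look for the eigenvalue $1$, since it can be absent from nilpotent groups of bounded rank and arbitrarily large derived length (Example \ref{pisot}). We look instead for an eigenvalue that is congruent to $1$ modulo a prime. If there is none, then the residues of the eigenvalues define a grading by a finite cyclic group with zero identity component, and a theorem of V. Kreknin \cite{Kr} bounds the derived length.

A variant of the argument works at a single prescribed prime, where eigenvalues congruent to $1$ may well occur. It gives the $R_\infty$ property for all Golod--Shafarevich groups (Theorem \ref{GS}). Some of these are torsion groups, and so have neither infinite linear quotients nor unbounded quasimorphisms.

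Kreknin's theorem is a standard tool in the study of automorphisms of finite order with few fixed points; see \cite{Kh}. Here the automorphism has arbitrary order. We do not decide Conjecture R for arbitrary residually finite groups, nor for arbitrary residually-$p$ groups.

The next lemma collects the known facts about Reidemeister numbers that we need. For (1) and the exact sequence argument in (3), see \cite[Lemma 1.1]{GW09}; see also \cite{Ro,DG}. Part (4) is an argument of Landau, used in this setting by Jabara \cite{J}. We write $\n$ for the rational Mal'cev Lie algebra of a finitely generated torsion-free nilpotent group $N$, and $\ph_*$ for the endomorphism of $\n$ induced by an endomorphism $\ph$ of $N$.

\begin{lemma}\label{facts}
Let $\ph$ be an endomorphism of a group $G$.

(1) If $\ph$ induces $\bar\ph$ on a quotient of $G$, then $R(\bar\ph)\le R(\ph)$.

(2) If $H$ has finite index in $G$ and $\ph(H)\subseteq H$, then $R(\ph|_H)\le [G:H]R(\ph)$.

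(3) If $G$ is finitely generated, torsion-free and nilpotent, then $R(\ph)=|\det(1-\ph_*)|$ when this determinant is nonzero, and $R(\ph)=\infty$ otherwise.

(4) There is a nondecreasing function $\beta$ such that $|\Fix\ph|\le\beta(R(\ph))$ whenever $G$ is finite.
\end{lemma}

\begin{proof}
Twisted classes map onto twisted classes of the quotient, which gives (1). Every orbit of $G$ splits into at most $[G:H]$ orbits of $H$, which gives (2).

We prove (3) by induction on the nilpotency class. For a free abelian group the classes are the cosets of the image of $1-\ph$. In general, let $Z$ be the isolator of the last nontrivial term of the lower central series. It is central and $\ph$-invariant, and $\bar G=G/Z$ is torsion-free. If $\det(1-\bar\ph_*)=0$, apply (1). Suppose that $\det(1-\bar\ph_*)\ne0$. The stabilizer of $x\in\bar G$ under the twisted action is the fixed subgroup of $y\mapsto x\bar\ph(y)x^{-1}$. This endomorphism has the same eigenvalues as $\bar\ph$, so the stabilizer is trivial. Hence the classes of $G$ lying over any one class of $\bar G$ correspond to the cosets of $(1-\ph)Z$ in $Z$, and the formula follows.

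For (4), let $s_1,\dots,s_r$ be the orders of the stabilizers of the $r=R(\ph)$ orbits. One of them is $|\Fix\ph|$. Counting elements gives $\sum 1/s_j=1$, and for each $r$ this equation has only finitely many solutions in positive integers.
\end{proof}

The remainder of the paper has four sections. Section 2 relates the prime divisors of Reidemeister numbers of a nilpotent group to its derived length. Section 3 contains the proof of Conjecture R for virtually residually torsion-free nilpotent groups. Section 4 treats Golod--Shafarevich groups and the first $\ell^2$-Betti number. In section 5, we return to fixed point theory on nilmanifolds.

\section{Reidemeister numbers and derived length}

We write $\dl$ for the derived length of a group or a Lie ring, and $L^{(k)}$ for the terms of the derived series, with $L^{(0)}=L$. Both of our main theorems use the following result, whose short proof we recall from \cite{Kr,Kh}.

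\begin{lemma}[Kreknin]\label{kreknin}
Let $L=\bigoplus_{i\in\Z/n}L_i$ be a Lie ring with $[L_i,L_j]\subseteq L_{i+j}$ and $L_0=0$. Then $\dl(L)\le 2^{n-1}-1$.
\end{lemma}

\begin{proof}
We show, for $0\le k\le n-1$ and for all such rings at once, that $L^{(2^k-1)}$ lies in the subring $S_k$ generated by $L_{k+1},\dots,L_{n-1}$. The case $k=0$ is trivial, and the case $k=n-1$ is the lemma.

Assume the claim for $k-1$, and put $M=L^{(2^{k-1})}$, so that $M\subseteq[S_{k-1},S_{k-1}]$. Every element of $M_k$ is a sum of brackets $[u,x]$ with $u\in L_i$ and $x\in L_j$, where $1\le i\le n-1$, $k\le j\le n-1$ and $i+j\equiv k \pmod n$. Since $i\not\equiv0$, we have $j>k$, and then $i=n+k-j>k$. Thus $M_k\subseteq S_k$. By the claim for $k-1$ applied to $M$, the ring $L^{(2^k-1)}=M^{(2^{k-1}-1)}$ lies in the subring generated by $M_k,\dots,M_{n-1}$, hence in $S_k$.
\end{proof}

\begin{theorem}\label{divisible}
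Let $N$ be a finitely generated torsion-free nilpotent group with first Betti number $d$, and let $p$ be a prime such that $\dl(N)\ge 2^{p^d}$. Let $\ph$ be an endomorphism of $N$ whose determinant on $H_1(N;\Q)$ is not divisible by $p$; for instance, $\ph$ may be any automorphism. Then $R(\ph)$ is infinite or divisible by $p$.
\end{theorem}

\begin{proof}
Suppose that $R(\ph)$ is finite and prime to $p$. By Lemma \ref{facts}(3), the integer $\det(1-\ph_*)$ is prime to $p$.

Let $f\in\Z[x]$ be the characteristic polynomial of $\ph$ on $H_1(N;\Q)$, with roots $\alpha_1,\dots,\alpha_d$ in a splitting field $K$. Choose a prime ideal $\mathfrak p$ over $p$ in the ring of integers $\mathcal O$ of $K$, and denote reduction modulo $\mathfrak p$ by a bar. As $p\nmid f(0)$, the residues $\bar\alpha_i$ are nonzero. They generate a cyclic subgroup $C$ of $(\mathcal O/\mathfrak p)^\times$, say of order $n$. If $g\in\F_p[x]$ is the product of the distinct irreducible factors of $\bar f$, then $n$ is the order of the unit $x$ of $\F_p[x]/(g)$. This ring has at most $p^d$ elements, so
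\begin{equation}\label{order}
n<p^d.
\end{equation}

Each factor of the lower central series of $\n$ is a quotient of a tensor power of $\n/[\n,\n]=H_1(N;\Q)$. Every eigenvalue $\lambda$ of $\ph_*$ is therefore a product of the $\alpha_i$. In particular, $\lambda\in\mathcal O$ and $\bar\lambda\in C$. Let $E_\lambda\subseteq\n\otimes K$ be the generalized eigenspace of $\lambda$. Since $\ph_*$ preserves brackets, $[E_\lambda,E_\mu]\subseteq E_{\lambda\mu}$. Hence the subspaces
$$L_c=\bigoplus_{\bar\lambda=c}E_\lambda,\qquad c\in C,$$
form a grading of $\n\otimes K$ by $C$.

If some eigenvalue had $\bar\lambda=1$, then $\det(1-\ph_*)=\prod(1-\lambda)$ would lie in $\mathfrak p\cap\Z=p\Z$. So the component of the identity of $C$ is zero. The group $N$ and the algebra $\n\otimes K$ have the same derived length, by the Mal'cev correspondence. Lemma \ref{kreknin} and \eqref{order} now give $\dl(N)<2^{p^d}$, a contradiction.
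\end{proof}

The first example below shows that the threshold must depend on $d$. The second shows that, even for $d=3$, large derived length does not force $R(\ph)=\infty$.

\begin{example}
Given $m\ge2$, take distinct primes $\ell,\ell'\ge m$ and a primitive $\ell\ell'$-th root of unity $\zeta$. Let $N$ be the group of upper unitriangular $m\times m$ matrices over $\Z[\zeta]$, and let $\ph$ multiply the $(i,j)$ entry by $\zeta^{j-i}$. For $0<j-i<m$, the order of $\zeta^{j-i}$ is $\ell\ell'$. This is not a prime power, so $1-\zeta^{j-i}$ is a unit. Thus $R(\ph)=1$, whereas $\dl(N)=\lceil\log_2m\rceil$.
\end{example}

\begin{example}\label{pisot}
The polynomial $x^3-x-1$ has one real root $\alpha_1>1$ and two roots $\alpha_2,\alpha_3$ of modulus less than $1$. Lift its companion matrix to an automorphism $\psi$ of the free group $F_3$. Let $\mathfrak f$ be the Lie algebra of the free nilpotent quotient of $F_3$ of class $c$. Let $J\subseteq\mathfrak f$ be the ideal generated by the generalized eigenspace of $\psi_*$ for the eigenvalue $1$, and let $N_c$ be the image of $F_3$ in $\exp(\mathfrak f/J)$. Then $\psi$ induces an automorphism $\ph$ of $N_c$ without the eigenvalue $1$, so $R(\ph)<\infty$.

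Choose free generators $x_1,x_2,x_3$ of $\mathfrak f\otimes\mathbb C$, with $x_i$ in the generalized eigenspace of $\alpha_i$. A bracket in $x_2$ and $x_3$ alone belongs to an eigenvalue of modulus less than $1$. Hence $J$ lies in the ideal generated by $x_1$, and $(\mathfrak f/J)\otimes\mathbb C$ maps onto the free nilpotent Lie algebra of rank two and class $c$. So $\dl(N_c)\to\infty$, although every $N_c$ is generated by three elements and fails to have the $R_\infty$ property.
\end{example}

\section{Residually torsion-free nilpotent groups}

Theorem \ref{divisible} allows each individual nilpotent quotient of a group to have a finite Reidemeister number. It does not allow these numbers to remain bounded while the derived length grows.

\begin{proposition}\label{bounded}
Let $G$ be a finitely generated group with first Betti number $d$, and let $\ph$ be an automorphism with $R(\ph)<\infty$. If $p$ is a prime larger than $R(\ph)$, then every torsion-free nilpotent quotient of $G$ has derived length less than $2^{p^d}$.
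\end{proposition}

\begin{proof}
For $c\ge1$, let $N_c$ be the quotient of $G/\Gamma_{c+1}(G)$ by its torsion subgroup, where $\Gamma_i$ denotes the lower central series. Every torsion-free nilpotent quotient of $G$ factors through some $N_c$. The group $N_c$ has first Betti number $d$, and $\ph$ induces an automorphism $\ph_c$ of it. By Lemma \ref{facts}(1), we have $1\le R(\ph_c)<p$. Theorem \ref{divisible} then gives $\dl(N_c)<2^{p^d}$.
\end{proof}

We can now prove our first main result.

\begin{theorem}\label{main}
Let $G$ be a finitely generated group and $H$ a subgroup of finite index.

(1) If $H$ has torsion-free nilpotent quotients of arbitrarily large derived length, then $G$ has the $R_\infty$ property.

(2) If $H$ is residually torsion-free nilpotent, then $G$ has the $R_\infty$ property or $H$ is solvable. In particular, Conjecture R holds for $G$.
\end{theorem}

\begin{proof}
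Let $H_0$ be the intersection of all subgroups of $G$ of index $[G:H]$. There are finitely many of them, so $H_0$ is a finitely generated characteristic subgroup of finite index. Suppose that $G$ has an automorphism $\ph$ with $R(\ph)<\infty$. Then $R(\ph|_{H_0})<\infty$ by Lemma \ref{facts}(2). By Proposition \ref{bounded}, there is an integer $k$ that bounds the derived length of all torsion-free nilpotent quotients of $H_0$.

If $N$ is a torsion-free nilpotent quotient of $H$, then the image of $H_0$ has finite index in $N$. It has the same Lie algebra as $N$, so $\dl(N)\le k$. This proves (1). It also shows that $H^{(k)}$ dies in every torsion-free nilpotent quotient of $H$. Under the hypothesis of (2), it follows that $H^{(k)}=1$.
\end{proof}

Virtually solvable groups are amenable, and by the Milnor--Wolf theorem they do not have intermediate growth. So we obtain the following.

\begin{corollary}
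A finitely generated, virtually residually torsion-free nilpotent group has the $R_\infty$ property if it is non-amenable or has intermediate growth.
\end{corollary}

\begin{remark}
Right-angled Artin groups are residually torsion-free nilpotent \cite{DK}. So are the groups $IA_n$ of automorphisms of $F_n$ acting trivially on homology \cite{BL}, and these contain the pure braid groups. The property passes to subgroups. Theorem \ref{main} therefore applies to every finitely generated non-solvable subgroup of any of these groups, whatever its automorphisms may be. The results of \cite{DGO,Wit} on the eigenvalue $1$ give more precise information about particular nilpotent quotients, which our argument does not recover.
\end{remark}

In Theorem \ref{main}(2), the word ``solvable'' cannot be replaced by ``polycyclic'', as the following wreath product shows.

\begin{example}
Let $G=\Z^2\wr\Z=B\rtimes\langle t\rangle$, where $B=\Z[t^{\pm1}]^2$ is regarded as the group of finitely supported functions $\Z\to\Z^2$. The quotients $(B/(t-1)^kB)\rtimes\langle t\rangle$ are torsion-free nilpotent, and they separate the elements of $G$. Put $A=\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$, and define an automorphism by $\ph(t)=t^{-1}$ and $(\ph b)(i)=Ab(-i)$.

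Twisted conjugation by $b\in B$ translates the coset $Bt^j$ by $b-T_jb$, where $(T_jb)(i)=Ab(j-i)$. The group $B$ is the direct sum of the $T_j$-invariant subgroups supported on the sets $\{i,j-i\}$. On each of them, $1-T_j$ has determinant $\det(1-A)=-1$ or $\det(1-A^2)=-1$. So each coset $Bt^j$ lies in a single twisted class. Since $\ph$ has two twisted classes on $G/B\cong\Z$, we conclude that $R(\ph)=2$.
\end{example}

\section{Golod--Shafarevich groups}

In the previous section, we chose the prime after the automorphism was given. For a group such as an infinite $p$-group there is no choice of prime. We shall see that the eigenvalue $1$ then has bounded multiplicity in each degree, and that in a Golod--Shafarevich group it can be removed by imposing further relations.

Fix a prime $p$. For a finitely generated abstract or pro-$p$ group $P$, let $D_i(P)$ be the mod $p$ dimension series, and put
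$$L(P)=\bigoplus_{i\ge1}L_i(P),\qquad L_i(P)=D_i(P)/D_{i+1}(P).$$
We use the following standard facts; see \cite[Chapters 11 and 12]{DDMS}. The groups $P/D_i(P)$ are finite, and $L(P)$ is a restricted Lie algebra over $\F_p$ generated by $L_1(P)$. A homomorphism with dense image induces a surjection of these algebras. If $P$ is pro-$p$ and $I_P$ is the augmentation ideal of $\F_p[[P]]$, then Jennings' formula reads
\begin{equation}\label{jennings}
\Hilb_P(t):=\sum_{k\ge0}\dim(I_P^k/I_P^{k+1})\,t^k=\prod_{i\ge1}\Big(\frac{1-t^{pi}}{1-t^i}\Big)^{\dim L_i(P)}.
\end{equation}

Let $F$ be a free pro-$p$ group of finite rank $d$. The degree of $1\ne w\in F$ is the largest $i$ with $w\in D_i(F)$. A pro-$p$ group $\Pi$ is \emph{Golod--Shafarevich} if it is the quotient of such an $F$ by the closed normal subgroup generated by a set $\mathcal R$ of nontrivial elements satisfying
\begin{equation}\label{condition}
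1-d\tau+\sum_{w\in\mathcal R}\tau^{\deg w}<0\qquad\text{for some }\tau\in(0,1).
\end{equation}
The Golod--Shafarevich inequality, in the form due to Vinberg, shows that then $\Hilb_\Pi(\tau)=\infty$; see the survey \cite{E12}. An abstract group is Golod--Shafarevich if its pro-$p$ completion is, for some $p$.

\begin{lemma}\label{growth}
Let $\Pi$ be a finitely generated pro-$p$ group with an open subgroup $U$ such that $L(U)$ is a solvable Lie algebra. Then $\Hilb_\Pi(t)<\infty$ for all $0<t<1$.
\end{lemma}

\begin{proof}
Let $M$ be the Lie subalgebra of $L(U)$ generated by $L_1(U)$. A theorem of A. Lichtman \cite{Li} states that every finitely generated solvable Lie algebra has subexponential growth. So $m(t)=\sum_i\dim M_i\,t^i$ converges for $0<t<1$. The restricted algebra $L(U)$ is spanned by the iterated $p$-th powers of the elements of a homogeneous basis of $M$. Hence
$$\sum_i\dim L_i(U)\,t^i\le\sum_{j\ge0}m(t^{p^j})\le\frac{m(t)}t\sum_{j\ge0}t^{p^j}<\infty,$$
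and $\Hilb_U(t)<\infty$ by \eqref{jennings}.

The algebra $\F_p[[\Pi]]$ is a free $\F_p[[U]]$-module of rank $[\Pi:U]$, and $I_U^k\,\F_p[[\Pi]]\subseteq I_\Pi^k$. Therefore
$$\dim\F_p[[\Pi]]/I_\Pi^k\le[\Pi:U]\,\dim\F_p[[U]]/I_U^k.$$
Multiplying by $t^{k-1}$ and summing over $k\ge1$, we get $\Hilb_\Pi(t)\le[\Pi:U]\Hilb_U(t)$.
\end{proof}

The next proposition is the counterpart of Proposition \ref{bounded} at a prescribed prime.

\begin{proposition}\label{sparse}
Let $G$ be a finitely generated group with an automorphism $\ph$ such that $R(\ph)<\infty$, and put $L=L(G)$. There are an integer $m$ and subspaces $V_i\subseteq L_i$ of dimension at most $m$ with the following property. For every $q\ge1$, the quotient of $L$ by the Lie ideal generated by the $V_i$ with $i\ge q$ is solvable.
\end{proposition}

\begin{proof}
Write the order of $\ph$ on the finite group $L_1$ as $np^a$, with $p\nmid n$. Since $L_1$ generates $L$ as a restricted algebra, $\ph^{np^a}=1$ on all of $L$. Let $V_i\subseteq L_i$ be the generalized eigenspace of $\ph$ for the eigenvalue $1$.

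On $V_i$, the map $\ph$ is unipotent, so its order is a power of $p$. Thus $(\ph-1)^{p^a}=\ph^{p^a}-1=0$ on $V_i$, and
$$\dim V_i\le p^a\dim\ker(\ph-1\colon L_i\to L_i).$$
This kernel is a subgroup of the fixed subgroup of $\ph$ in the finite group $G/D_{i+1}(G)$. By parts (1) and (4) of Lemma \ref{facts}, it has at most $\beta(R(\ph))$ elements. Hence $\dim V_i$ is bounded independently of $i$.

Let $J$ be the ideal generated by the $V_i$ with $i\ge q$. It is graded and $\ph$-invariant. Let $M$ be the ideal of $L/J$ formed by the components of degree at least $q$. Then $\ph$ does not have the eigenvalue $1$ on $M$, and all its eigenvalues are $n$-th roots of unity. The generalized eigenspaces thus give a $\Z/n$-grading of $M\otimes\overline{\F}_p$ with zero identity component. By Lemma \ref{kreknin}, $M$ is solvable. The quotient of $L/J$ by $M$ is nilpotent, so $L/J$ is solvable.
\end{proof}

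We now come to the second main result. Its proof uses the device, going back to Golod \cite{Go} and developed by J. Wilson \cite{Wil}, of adding a sparse set of relators of high degree without destroying \eqref{condition}.

\begin{theorem}\label{GS}
Let $G$ be a finitely generated group. Suppose that some subgroup $H$ of finite index admits a homomorphism $\rho\colon H\to\Pi$ with dense image in a Golod--Shafarevich pro-$p$ group $\Pi$. Then $G$ has the $R_\infty$ property. In particular, every finitely generated Golod--Shafarevich group has the $R_\infty$ property.
\end{theorem}

\begin{proof}
Suppose that $R(\ph)<\infty$ for some automorphism $\ph$. As in the proof of Theorem \ref{main}, choose a characteristic subgroup $H_0$ of finite index in $G$ with $H_0\subseteq H$. Then $R(\ph|_{H_0})<\infty$. Let $m$ and $V_i\subseteq L_i(H_0)$ be given by Proposition \ref{sparse}.

Fix a presentation of $\Pi$ and a number $\tau$ as in \eqref{condition}. Choose $q$ so large that
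\begin{equation}\label{stillGS}
1-d\tau+\sum_{w\in\mathcal R}\tau^{\deg w}+m\sum_{i\ge q}\tau^i<0.
\end{equation}
For each $i\ge q$, lift a basis of $V_i$ to a subset $S_i$ of $D_i(H_0)$. Let $\bar\Pi$ be the quotient of $\Pi$ by the closed normal subgroup generated by all the sets $\rho(S_i)$. Now $\rho(S_i)\subseteq D_i(\Pi)$, and $D_i(\Pi)$ is the image of $D_i(F)$. So $\bar\Pi$ is obtained from the presentation of $\Pi$ by adding, for each $i\ge q$, at most $m$ relators of degree at least $i$. By \eqref{stillGS}, the new presentation satisfies \eqref{condition} with the same $\tau$. Hence $\Hilb_{\bar\Pi}(\tau)=\infty$.

Let $U$ be the closure of the image of $H_0$ in $\bar\Pi$. The image of $H$ is dense and $[H:H_0]<\infty$, so $U$ is open. The map $H_0\to U$ induces a surjection $L(H_0)\to L(U)$, whose kernel is an ideal containing $V_i$ for all $i\ge q$. By Proposition \ref{sparse}, $L(U)$ is solvable. Lemma \ref{growth} now gives $\Hilb_{\bar\Pi}(\tau)<\infty$, a contradiction.
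\end{proof}

\begin{remark}
The proof does not require $H$, or the kernel of $\rho$, to be invariant under $\ph$. There are finitely generated Golod--Shafarevich groups that are $p$-torsion \cite{Go,Wil}, and others that have property (T) \cite{E08}. By Theorem \ref{GS}, all of them have the $R_\infty$ property, and so does every finitely generated group that maps onto one of them.
\end{remark}

For finitely presented groups, the hypothesis of Theorem \ref{GS} can be checked on homology. The passage from homology growth to the Golod--Shafarevich condition is standard; see \cite{E12}.

\begin{corollary}\label{ltwo}
Let $G$ be a group with a finite presentation having at most $r$ relators, where $r\ge1$. Then $G$ has the $R_\infty$ property in each of the following cases.

(1) Some subgroup $H$ of finite index and some prime $p$ satisfy
$$\big(\dim H_1(H;\F_p)\big)^2>4r\,[G:H].$$

(2) $G$ is residually finite and its first $\ell^2$-Betti number is positive.
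\end{corollary}

\begin{proof}
In case (1), put $d=\dim H_1(H;\F_p)$, so that $d\ge3$. By the Reidemeister--Schreier method, $H$ has a finite presentation with at most $r[G:H]$ relators. After redundant generators are eliminated, the pro-$p$ completion of $H$ has a presentation with $d$ generators and at most $r[G:H]$ relators, all of degree at least $2$. For $\tau=2/d$, the left side of \eqref{condition} is at most $-1+4r[G:H]/d^2$, which is negative. So Theorem \ref{GS} applies.

In case (2), $G$ is infinite. Take a descending chain of normal subgroups $H_j$ of finite index with trivial intersection. By L\"uck's approximation theorem \cite{Lu}, $b_1(H_j)/[G:H_j]$ converges to the first $\ell^2$-Betti number of $G$. Since $\dim H_1(H_j;\F_p)\ge b_1(H_j)$ and $[G:H_j]\to\infty$, case (1) applies for large $j$.
\end{proof}

\section{Nielsen numbers on nilmanifolds}

Let $M$ be a compact nilmanifold with fundamental group $N$, and let $f\colon M\to M$ induce the endomorphism $\ph$ of $N$. The degree of $f$ is $\det\ph_*$, and its Lefschetz number is $\det(1-\ph_*)$. By a theorem of D. Anosov \cite{An} and of E. Fadell and S. Husseini \cite{FaH}, the Nielsen number of $f$ is the absolute value of the Lefschetz number. Theorem \ref{divisible} therefore has a topological form.

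\begin{theorem}\label{nilmanifold}
Let $M$ be a compact nilmanifold with first Betti number $d$, and let $k$ be the derived length of its fundamental group. If $p$ is a prime with $2^{p^d}\le k$, then every selfmap of $M$ of degree prime to $p$ has Nielsen number divisible by $p$.

Consequently, if $P$ is the product of all such primes, then every homeomorphism of $M$ either has Nielsen number zero, or has at least $P$ fixed points, as does every map homotopic to it.
\end{theorem}

\begin{proof}
The degree of $f$ is the product of the determinants of $\ph_*$ on the factors of the lower central series of $\n$. These determinants are integers, and the first is the determinant on $H_1(M;\Q)$. So the latter is prime to $p$ whenever the degree is. By Theorem \ref{divisible} and Lemma \ref{facts}(3), $\det(1-\ph_*)$ is divisible by $p$, possibly by being zero. A homeomorphism has degree $\pm1$, so its Nielsen number is divisible by $P$. The last assertion follows because the Nielsen number is a lower bound for the number of fixed points throughout the homotopy class.
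\end{proof}

\begin{remark}
Both alternatives occur on the nilmanifolds with fundamental groups $N_c$ from Example \ref{pisot}. The identity has Nielsen number zero, and the diffeomorphism induced by $\ph$ has nonzero Nielsen number. These manifolds have first Betti number at most $3$. Hence every prime divides the Nielsen numbers of all their homeomorphisms once $c$ is large enough.
\end{remark}

\end{document}
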